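\documentclass[11pt]{article}
\usepackage[a4paper,totalwidth=15.6cm,totalheight=22.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\bD}{\bar D}
\newcommand{\bP}{\bar\Phi}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Unfolding Supersymmetric Models with General\\[6pt] Higher Derivative Operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
4D N=1 theories with the operators $\bP\Box\Phi$ or $\Phi\Box\Phi$ can be rewritten as second order theories with additional chiral superfields. It has been suggested that this ``unfolding'' extends to any higher derivative operator. We determine its exact range. A Lagrangian of any derivative order unfolds with chiral superfields if and only if it is built by nesting products and $\bD^2$, and the equivalence then holds to all loop orders. We further show that every four-derivative theory of chiral superfields, including the Wess-Zumino-Witten term, unfolds once vector superfields are allowed. These are needed precisely when a certain $(2,2)$-form on field space is non-zero. Chiral superfields suffice for all operators up to dimension seven, and chiral and vector superfields up to dimension nine. Both bounds are sharp, even after field redefinitions. At higher orders no bounded range of spins is enough: quartic operators with $2k$ derivatives require spin $k/3$, up to one unit.
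\end{abstract}

\section{Introduction}

Higher derivative operators appear in supersymmetric effective theories whenever heavy states are integrated out. They can make the auxiliary fields propagate and they obscure the spectrum. It is therefore useful to trade them for additional superfields in a theory of standard, second order form.

Antoniadis, Dudas and Ghilencea \cite{ADG} did this for a chiral superfield with $\bP\Box\Phi$ in the K\"ahler potential or $\Phi\Box\Phi$ in the superpotential. They used chiral Lagrange multipliers, a device also known from higher derivative supergravity \cite{Cecotti}. They suggested that iterating the procedure removes arbitrary higher derivative terms (see also \cite{G}). They checked the quantum equivalence in a one-loop example and left the general question open. Dudas and Ghilencea \cite{DG} later unfolded the quartic operator $(D\Phi)^2(\bD\bP)^2$ of \cite{KLO}, an infinite series of quadratic operators, and examples with linear and vector multiplets. Unfolding has been used to remove ghosts by gauging \cite{FNY} and has been compared with field redefinitions \cite{LPP}. General operators were studied in \cite{Ciupke} for their effect on the scalar potential, and were enumerated on shell in \cite{Trott,DMW}. To our knowledge it has not been established which of them can be unfolded.

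Here we address this question for any number $n$ of chiral superfields in rigid supersymmetry. With the definitions of Section~\ref{gen}, the results are the following.

\begin{itemize}
\item[\bf A.] {\it A Lagrangian unfolds with chiral superfields if and only if it is nested, that is, built from products, conjugation and $\bD^2$. All quadratic and cubic operators are nested, whatever their number of derivatives. The equivalence holds to all loop orders. If the Lagrangian is polynomial, the second order theory can be chosen to have a constant kinetic matrix and a cubic superpotential.}

\item[\bf B.] {\it Every four-derivative Lagrangian, with arbitrary coefficient functions, unfolds with chiral and abelian vector superfields and a gauge kinetic matrix at most linear in the fields. The Lagrangian determines a real $(2,2)$-form $\chi$ on field space. A constant gauge kinetic matrix suffices if and only if $d\chi=0$. Chiral superfields alone suffice if and only if $\chi=0$.}

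\item[\bf C.] {\it Chiral superfields unfold every operator up to dimension $7$, and up to dimension $9$ if $n=1$. Chiral and vector superfields unfold every operator up to dimension $9$. In each case there is a counterexample at the next dimension (in the last case for $n\geq5$), which survives field redefinitions.}

\item[\bf D.] {\it The least spin $J$ of additional bosons that allows a two-derivative theory to reproduce the amplitudes of all D-terms $\Phi^2\bP^2$ with $2k$ derivatives obeys $\lfloor(k+1)/3\rfloor\leq J\leq\lfloor k/3\rfloor+1$.}
\end{itemize}

The equivalences of \cite{ADG}, and those for the local chiral operators of \cite{DG}, are special cases of A. Statement C shows that the suggested extension to arbitrary operators is false, and B provides its replacement at the four-derivative level.

Two ingredients come from earlier work. The three-form operator of Section~\ref{four} is the supersymmetric Wess-Zumino-Witten (WZW) term of Nemeschansky and Rohm \cite{NR}, and the form $\chi$ appears in its component expansion \cite{NR,Nitta}. What is new is that $\chi$ is the only obstruction for a general Lagrangian, and that vector superfields always remove it. Also, the use of angular momentum to restrict the tree-level origin of an operator is familiar in non-supersymmetric theories \cite{JSXZ,LNXY}.

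Section~\ref{gen} sets up the problem. Sections~\ref{chiral} and \ref{four} derive A and B, and Section~\ref{higher} derives C and D. Two applications follow in Section~\ref{appl}. A reduction of dimension-nine operators is given in the Appendix.

\section{Higher derivative operators: general considerations}\label{gen}

We use the conventions of \cite{WB}, with a bar for hermitian conjugation and
\be
\{D_\alpha,\bD_\da\}=-2i\,\partial_{\alpha\da},\qquad
\partial^{\alpha\da}A\;\partial_{\alpha\da}B=-2\,\partial A\cdot\partial B,\qquad
\int d^2\bar\theta=-\tfrac14\bD^2 .
\ee
Lagrangians are identified up to total derivatives. The theories to be unfolded are
\be\label{L}
\cL=\int d^4\theta\;{\cal K}+\Big\{\int d^2\theta\;{\cal F}+h.c.\Big\},
\ee
where ${\cal K}$ and ${\cal F}$ are Lorentz scalars, polynomial in the derivatives of chiral superfields $\Phi^i$, $i=1,\dots,n$. By the $D$-algebra, the factors of ${\cal K}$ are spacetime derivatives of $\Phi$, $D_\alpha\Phi$, $D^2\Phi$ and their conjugates. Those of ${\cal F}$ are spacetime derivatives of $\Phi$ and $\bD^2\bP$. An F-term containing $\bD^2\bP$ can be written as a D-term, and we assume that this has been done. The coefficients are convergent power series in $\Phi,\bP$ (in $\Phi$ only for ${\cal F}$). We work on a small polydisc around the origin of field space.

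The {\it order} $w$ of a D-term is its number of spinor derivatives, with $\partial_m$ counted twice. For an F-term it is this number minus two. The order is even, and an operator with $N$ superfields has dimension
\be\label{dim}
d=N+2+w/2 .
\ee
A {\it four-derivative} Lagrangian is one with $w\leq4$.

By a second order theory we mean
\be\label{Lp}
\cL'=\int d^4\theta\,K(Z,\bar Z,V)+\Big\{\int d^2\theta\,\Big[W(Z)+\tfrac14 f_{ab}(Z)\,\cW^\alpha(V^a)\,\cW_\alpha(V^b)\Big]+h.c.\Big\},
\ee
where $\cW_\alpha(V)=-\frac14\bD^2D_\alpha V$. The fields $Z=(\Phi,X)$ are finitely many scalar chiral superfields. The $V^a$ are finitely many abelian vector superfields, written in unitary gauge. As in \cite{ADG,DG}, the kinetic terms may be indefinite or singular.

We require the additional fields to be massive or auxiliary. That is, their equations without derivatives, $W_X=0$ and $K_V=0$ (see e.g.\ \cite{BGS}), have a solution at $\Phi=0$ where $W_{XX}$ and $K_{VV}$ are invertible. Their full equations can then be solved uniquely as a series in derivatives of $\Phi$. Substituting the solution in $\cL'$ gives a Lagrangian $\cL_{\rm eff}$, and we say that $\cL'$ {\it unfolds} $\cL$ if $\cL_{\rm eff}=\cL$. Unfoldings can be added, each with its own additional fields. In all the unfoldings constructed below the series terminates, so the solutions of the two theories are in one-to-one correspondence.

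For a chiral superfield $X$ define the kinetic multiplet $TX=-\frac14\bD^2\bar X$. It is chiral, and
\be\label{T}
T^2=\Box,\qquad \int d^2\theta\;X\,TY=\int d^4\theta\;X\bar Y=\overline{\int d^2\theta\;Y\,TX}\,.
\ee
We call a chiral superfield {\it nested} if it is obtained from the $\Phi^i$ and constants by finitely many sums, products and applications of $T$. An example is $\Phi\,T(\Phi\,T^3(\Phi^2))$. Let $\cA$ be the algebra of finite sums of terms $g(\Phi,\bP)\,X\bar Y$, with $X,Y$ nested and $g$ a coefficient function. A Lagrangian is {\it nested} if it can be written as
\be\label{nested}
\cL=\int d^4\theta\;U+\Big\{\int d^2\theta\;W_0(\Phi)+h.c.\Big\},\qquad U=\bar U\in\cA .
\ee
By (\ref{T}) this includes all F-terms $g(\Phi)X$ with $X$ nested. A polynomial nested Lagrangian can be written as $\int d^2\theta\,C+h.c.$ for a single nested $C$.

The Leibniz rule and the $D$-algebra give, for chiral $X$ and $Y$,
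\begin{align}
D^\alpha X\,D_\alpha Y&=2\,\big[X\,\overline{TY}+Y\,\overline{TX}-\overline{T(XY)}\,\big],\label{i1}\\
2\,\partial X\cdot\partial Y&=T^2(XY)-X\,T^2Y-Y\,T^2X,\label{i2}\\
\partial_{\alpha\da}D^\alpha X&=i\,\bD_\da\overline{TX}.\label{i3}
\end{align}
The first of these was used in \cite{DG}. Its conjugate shows that $\bD^2(gX\bar Y)\in\cA$. Hence $\cA$ is closed under products, conjugation and $\bD^2$.

\section{Unfolding with chiral superfields}\label{chiral}

\subsection{A first example}

Consider one superfield with
\be
\cL=\int d^4\theta\,\big[\bP\Phi+\xi\,\bP\Box\Phi+\kappa\,\bP^2\Box\Phi^2\big]+\Big\{\int d^2\theta\,W_0+h.c.\Big\}.
\ee
The derivative terms equal $\xi|T\Phi|^2+\kappa|T(\Phi^2)|^2$. Impose $X_1=T\Phi$, $X_2=\Phi^2$ and $X_3=TX_2$ with chiral multipliers $\Lambda_{1,2,3}$. Using (\ref{T}), one finds a second order theory with
\begin{align}
K&=|\Phi|^2+\xi|X_1|^2+\kappa|X_3|^2-\big(\Lambda_1\bP+\Lambda_3\bar X_2+h.c.\big),\nonumber\\
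W&=W_0+\Lambda_1X_1+\Lambda_2(X_2-\Phi^2)+\Lambda_3X_3 .
\end{align}
For $\kappa=0$ only the pair $(X_1,\Lambda_1)$ is needed, and this is the construction of \cite{ADG}.

\subsection{The case of a general nested Lagrangian}

List the nested monomials that occur in (\ref{nested}), together with those needed to build them. Order them so that the $r$-th is either a product of two earlier ones or $T$ of an earlier one, where the $\Phi^i$ come first. Introduce a superfield $X_r$ for each, and write this rule as $X_r=c_r(\Phi,X_1,\dots,X_{r-1})$. Then $U$ becomes a function $K_0(\Phi,\bP,X,\bar X)$ without derivatives, and we set
\be\label{mult}
\cL'=\int d^4\theta\,K_0+\Big\{\int d^2\theta\,\Big[W_0+\sum_r\Lambda_r\,(X_r-c_r)\Big]+h.c.\Big\}.
\ee
If $c_r$ is a product, $\Lambda_rc_r$ is a cubic superpotential term. If $c_r=TZ$, it is the kinetic mixing $\int d^4\theta\,\Lambda_r\bar Z$. So (\ref{mult}) is of second order.

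The Hessian of its superpotential in $(X,\Lambda)$ is invertible, because the $\Lambda\Lambda$ block vanishes and the $\Lambda X$ block is triangular with unit diagonal. The $\Lambda$ equations fix the $X_r$ in increasing order of $r$. The $X$ equations then fix the $\Lambda_r$ in decreasing order. Both are local expressions in $\Phi$, and $\cL_{\rm eff}=\cL$.

If $\cL$ is polynomial, start instead from $\int d^2\theta\,C+h.c.$ and give every monomial of $C$ its own $X_r$. Then $K_0=0$ and $W_0$ is replaced by a linear function. The result is a Wess-Zumino model with a constant kinetic matrix and a cubic superpotential. This matrix is in general singular, so renormalisability does not follow.

Conversely, let $\cL'$ be any second order theory without vector superfields, and let $X=x(\Phi)$ be the holomorphic solution of $W_X=0$. With $X=x+\delta X$, the field equation $W_X=\frac14\bD^2K_X$ reads
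\be\label{iter}
\delta X=W_{XX}^{-1}\Big[\tfrac14\bD^2K_X-\tfrac12W_{XXX}\,\delta X^2-\cdots\Big],
\ee
where the derivatives of $W$ are evaluated at $x(\Phi)$. We claim that each order of $\delta X$ is $\bD^2$ of an element of $\cA$. A given order on the left involves only lower orders on the right. Since $\cA$ is closed under products, conjugation and $\bD^2$, these lower orders contribute elements of $\cA$ to $K_X$. Chiral factors can be moved inside $\bD^2$, so the claim follows by induction.

On this solution $K$ belongs to $\cA$ order by order, and $W-W(\Phi,x(\Phi))$ is $\bD^2$ of such a series. Therefore every order of $\cL_{\rm eff}$ is nested. We conclude that {\it $\cL$ unfolds with chiral superfields if and only if it is nested.}

\subsection{Equivalence at the quantum level}\label{quantum}

Integrate over $X_r,\Lambda_r$ in (\ref{mult}) at fixed $\Phi$. Take $\sum_r\Lambda_rX_r+h.c.$ as the free action and all other terms as vertices. Every line then joins a multiplier to the corresponding $X_r$ or $\bar X_r$. Orient it away from the multiplier.

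A vertex contains at most one multiplier, so it has at most one outgoing line. A closed loop has as many lines as vertices, and must therefore be consistently oriented. But $c_r$ contains only fields with smaller labels, so the label $r$ increases strictly along an oriented path. Hence there are no loop graphs at all.

The tree graphs sum to the classical result, and
\be
\int{\cal D}X\,{\cal D}\Lambda\;e^{i\int d^4x\,\cL'}={\rm const}\times e^{i\int d^4x\,\cL}.
\ee
No regulator enters this step. The Green functions of $\Phi$ in the two formulations thus agree to all loop orders, for any common regularisation of the remaining integral over $\Phi$. The argument applies unchanged when soft terms for $\Phi$ are added, and to the other multiplier constructions below.

\subsection{Quadratic, cubic and quartic operators}\label{rule}

{\it Every operator with at most three superfields is nested.} To see this, write $D^2\Phi=-4\,\overline{T\Phi}$. Each factor is then a spacetime derivative of $X$, of $D_\alpha X$ or of a conjugate, with $X$ nested. Lorentz invariance allows either no spinor factor or two.

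Since $p_1+p_2+p_3=0$, all scalar invariants of the momenta are polynomials in the $p_a^2$. These act as powers of $T^2$ on single factors, which settles the case without spinors, including the F-terms. If there are spinors, put them at legs 1 and 2. By the Clifford algebra, the matrix between them reduces to $1$ or $p_1p_2$ for equal chiralities, and to $p_1$ or $p_2$ for opposite chiralities. Each momentum then stands next to its own spinor and is removed by (\ref{i3}) or its conjugate. What remains is $D^\alpha X D_\alpha Y$ or its conjugate, which lies in $\cA$ by (\ref{i1}). Operators with fewer factors are included by setting factors equal to one. This completes the derivation of A.

Quartic operators behave differently. Evaluate a nested quartic monomial on superfields obeying $T\Phi=0$. Up to conjugation, (\ref{T}) allows any $T$ to be moved from one factor of the F-term to the other, and the result vanishes if $T$ reaches a single field. The only survivors are
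\be
\int d^2\theta\;\Phi^i\Phi^j\;T^r(\Phi^k\Phi^l).
\ee
Take plane waves $\Phi_1,\Phi_2,\bP_3,\bP_4$ of this kind, with incoming momenta, and let $s=-(p_1+p_2)^2$, $t=-(p_1+p_3)^2$ and $u=-s-t$. The vertex must have the form
\be\label{swave}
F(s)\;I,\qquad I=\int d^4\theta\;\Phi_1\Phi_2\bP_3\bP_4 ,
\ee
with no dependence on $t$. On the scalar components $I$ is a non-zero multiple of $s$.

If the $\Phi^i$ are massless, with a non-degenerate kinetic matrix, (\ref{swave}) holds for the full tree amplitude. Indeed, a cubic vertex with two external legs vanishes unless neither carries a $T$. The two legs then have the same chirality and enter through their product, so exchange graphs also have the form (\ref{swave}). Tree amplitudes are invariant under invertible local field redefinitions \cite{KOS}. A massless theory that violates (\ref{swave}) therefore cannot be unfolded with chiral superfields even after such a redefinition.

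\section{Theories with four derivatives}\label{four}

\subsection{Reduction to a three-form}

We write $\simeq$ for equality up to nested terms and total derivatives. Let $z^i$ be coordinates on field space and let $d=d'+d''$ be the splitting into holomorphic and antiholomorphic parts. The index $A$ runs over both $i$ and $\bar\imath$.

The F-terms with $w\leq4$ are $g$, $g\,\Box\Phi^i$ and $g\,\partial\Phi^i\cdot\partial\Phi^j$, with $g$ holomorphic. They are nested by (\ref{T}) and (\ref{i2}). Apart from coefficient functions and conjugation, the D-terms of order two are $D^2\Phi^i$ and $D\Phi^iD\Phi^j$. Those of order four are products of two terms of order two, together with
\be\label{list}
\Box\Phi^i,\quad\;\partial\Phi^i\cdot\partial\Phi^j,\quad\;
\partial_{\alpha\da}D^\alpha\Phi^i\,\bD^\da\bP^k,\quad\;
\partial\Phi^i\cdot\partial\bP^k,\quad\; J^{i\bar k}\cdot\partial\Phi^A ,
\ee
where
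\be
J_m^{i\bar k}=\tfrac i4\,D^\alpha\Phi^i\,\sigma_{m\alpha\da}\,\bD^\da\bP^k,\qquad
\overline{J_m^{i\bar k}}=-J_m^{k\bar\imath}.
\ee
By (\ref{i1})--(\ref{i3}), all of these lie in $\cA$ except possibly the last two in (\ref{list}).

Now apply (\ref{i3}) to $X=\Phi^i\Phi^j$ and contract with $\bD^\da\bP^k$. This shows that the part of $J^{i\bar k}\cdot\partial\Phi^j$ symmetric in $i,j$ lies in $\cA$. By conjugation, so does the part of $J^{i\bar k}\cdot\partial\bP^l$ symmetric in $k,l$. The coefficients are thus naturally those of a three-form. Given a three-form $B$, discard its $(3,0)$ and $(0,3)$ parts, write the rest as $B_{iA\bar k}\,dz^i\wedge dz^A\wedge d\bar z^k$, and define
\be
\cO_B=\int d^4\theta\;B_{iA\bar k}\;J^{i\bar k}\cdot\partial\Phi^A .
\ee
Up to nested terms this depends only on $B$, and $\overline{\cO_B}=\cO_{\bar B}$.

For any function $b(\Phi,\bP)$ one has
\begin{align}
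D^\alpha\big(b\,\bD^\da\bP^k\,\partial_{\alpha\da}\Phi^A\big)
={}&-4i\,\big[\,b_{,i}\,J^{i\bar k}\cdot\partial\Phi^A-b\;\partial\bP^k\cdot\partial\Phi^A\big]\nonumber\\
&-b\,\bD^\da\bP^k\,\partial_{\alpha\da}D^\alpha\Phi^A .
\end{align}
The left side is a total derivative and the last term is in $\cA$. This identity and its conjugate give, for a two-form $b$,
\begin{align}
\cO_{d'b}&\simeq\int d^4\theta\;b_{A\bar k}\,\partial\Phi^A\cdot\partial\bP^k
&&{\rm if}\quad b=b_{A\bar k}\,dz^A\wedge d\bar z^k,\label{ibp1}\\
\cO_{d''b}&\simeq-\int d^4\theta\;b_{iA}\,\partial\Phi^i\cdot\partial\Phi^A
&&{\rm if}\quad b=b_{iA}\,dz^i\wedge dz^A.\label{ibp2}
\end{align}
Eq.(\ref{ibp1}) absorbs the terms $\partial\Phi\cdot\partial\bP$ into $\cO_B$. Moreover, the two right sides cancel for $b$ of type $(1,1)$, and are nested for types $(2,0)$ and $(0,2)$. We have found that every four-derivative Lagrangian satisfies $\cL\simeq\cO_B$ for a real $B=\beta+\bar\beta$, with $\beta$ of type $(2,1)$, and that
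\be\label{exact}
\cO_{db}\simeq0\qquad\hbox{for every two-form } b .
\ee
We define $\chi$ as the $(2,2)$ part of $dB$,
\be\label{chi}
\chi=d''\beta+d'\bar\beta .
\ee

\subsection{The obstruction}

We use two standard facts about forms on a polydisc. A closed form of positive degree is exact, and a closed $(p,q)$-form with $p,q\geq1$ is $d'd''$-exact. Both hold for power series, by radial integration in $z$ and $\bar z$.

Let $B=\beta+\gamma$ have parts of type $(2,1)$ and $(1,2)$, not necessarily conjugate, and suppose that $\chi=d''\beta+d'\gamma$ vanishes. Then $d'\beta$ and $d''\gamma$ are closed. Hence $d'\beta=d'd''a$ and $d''\gamma=d''d'c$, with $a$ of type $(2,0)$ and $c$ of type $(0,2)$. The form $B-d''a-d'c$ is closed, so it equals some $db$, and
\be
B=d(a+b+c)-d'a-d''c .
\ee
The last two terms are of type $(3,0)$ and $(0,3)$ and do not contribute to $\cO_B$. By (\ref{exact}), $\cO_B$ is nested.

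Suppose instead that $\chi\neq0$ at some point, which we shift to the origin. Write
\be
\chi(0)=\chi_{ij\bar k\bar l}\;dz^i\wedge d\bar z^k\wedge dz^j\wedge d\bar z^l ,\qquad
h=-\chi_{ij\bar k\bar l}\;z^i\bar z^k\,dz^j\wedge d\bar z^l ,
\ee
with coefficients antisymmetric in $ij$ and in $\bar k\bar l$, so that $d''d'h=\chi(0)$. The quartic part of $\cO_B$ comes from the part of $B$ linear in $z,\bar z$. This has the same $\chi$ as $d'h$. By the previous paragraph and (\ref{ibp1}), the quartic part is, up to nested terms,
\be\label{quartic}
-\chi_{ij\bar k\bar l}\int d^4\theta\;\Phi^i\bP^k\,\partial\Phi^j\cdot\partial\bP^l
\quad\longrightarrow\quad-\chi_{ij\bar k\bar l}\,(t-u)\,I .
\ee
The arrow denotes the vertex for plane waves with flavours $i,j,k,l$. It violates (\ref{swave}), so $\cO_B$ is not nested.

Therefore {\it a four-derivative Lagrangian unfolds with chiral superfields if and only if $\chi=0$.} In particular $\chi$ depends only on $\cL$, and two Lagrangians with the same $\chi$ differ by a nested one. If there is no superpotential and the K\"ahler metric is non-degenerate, every point is a massless vacuum. Eq.(\ref{quartic}) then shows that $\chi$ can be read off from the amplitudes, and cannot be removed by a field redefinition.

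\subsection{The role of vector superfields}

Let $y$ and $v$ be complex functions of $\Phi,\bP$, and let $f(\Phi)$ be holomorphic. The Leibniz rule gives
\be
\cW_\alpha(v)=-\tfrac14\,(\bD^2v_{,j})\,D_\alpha\Phi^j-i\,v_{,j\bar k}\,\bD^\da\bP^k\,\partial_{\alpha\da}\Phi^j .
\ee
We also have $\int d^2\theta\,f\,\cW^\alpha(y)\cW_\alpha(v)=\int d^4\theta\,f\,y_{,i}\,D^\alpha\Phi^i\,\cW_\alpha(v)$. The first term of $\cW_\alpha(v)$ contributes an element of $\cA$, and the second gives
\be\label{gauge}
\frac14\int d^2\theta\;f\;\cW^\alpha(y)\,\cW_\alpha(v)\simeq\cO_\beta,\qquad
\beta=-f\;d'y\wedge d'd''v .
\ee

Every $(2,1)$-form is a finite sum of such forms. Indeed, $dz^j\wedge d\bar z^k=d'd''(z^j\bar z^k)$, so that
\be\label{split}
\beta_{ij\bar k}\,dz^i\wedge dz^j\wedge d\bar z^k=
\Big[\,d'\big(z^i\beta_{ij\bar k}\big)-z^i\,d'\beta_{ij\bar k}\Big]\wedge d'd''(z^j\bar z^k).
\ee
Let $v^a$ denote the real and imaginary parts of the functions $z^j\bar z^k$, $\beta_{ij\bar k}$ and $z^i\beta_{ij\bar k}$. By (\ref{gauge}) and (\ref{split}), any four-derivative Lagrangian is the sum of a nested Lagrangian and of
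\be
\frac14\int d^2\theta\;f_{ab}(\Phi)\,\cW^\alpha(v^a)\,\cW_\alpha(v^b)+h.c.,
\ee
with $f_{ab}$ at most linear in $\Phi$. The nested part is unfolded by (\ref{mult}). The remainder is unfolded by
\be\label{vec}
\int d^4\theta\;\tilde V_a\,\big[V^a-v^a(\Phi,\bP)\big]
+\Big\{\frac14\int d^2\theta\;f_{ab}(\Phi)\,\cW^\alpha(V^a)\,\cW_\alpha(V^b)+h.c.\Big\},
\ee
where the real superfields $\tilde V_a$ are multipliers. This is of the form (\ref{Lp}), with an invertible vector mass matrix. Thus {\it every four-derivative Lagrangian can be unfolded.} The number of vector superfields used depends only on $n$.

If $d\chi=0$, write $\chi=d''d'h$ with $h=h_{j\bar k}\,dz^j\wedge d\bar z^k$. We may then take
\be
\beta=\tfrac12\,d'h=\tfrac12\,d'h_{j\bar k}\wedge d'd''(z^j\bar z^k),
\ee
which is a sum of terms (\ref{gauge}) with constant $f$.

For the converse, consider any theory (\ref{Lp}), and let $X=x(\Phi)$, $V^a=v^a(\Phi,\bP)$ solve the equations without derivatives. At $f=0$ the vector superfields are eliminated algebraically, so $\cL_{\rm eff}$ is nested by Section~\ref{chiral}. The term linear in $f$ is the gauge kinetic term evaluated on the $f=0$ solution. It starts at order four, where only $x$ and $v^a$ enter. Higher powers of $f$ contribute only at higher order. Eqs.(\ref{chi}) and (\ref{gauge}) then give, for the four-derivative part of $\cL_{\rm eff}$,
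\be\label{chif}
\chi=2\,{\rm Re}f_{ab}\;\;d'd''v^a\wedge d'd''v^b .
\ee
This is closed when $f_{ab}$ is constant, which completes the derivation of B.

\section{Operators of higher order}\label{higher}

\subsection{Operators up to dimension nine}

By (\ref{dim}), an operator with $d\leq7$ has $N\leq3$ or $w\leq2$. In both cases it is nested. For $n\geq2$ this fails at $d=8$, since
\be\label{ex8}
\int d^4\theta\;\Phi^1\bP^1\;\partial\Phi^2\cdot\partial\bP^2
\ee
has $\chi=-dz^1\wedge d\bar z^1\wedge dz^2\wedge d\bar z^2\neq0$. When added to a free massless theory, it produces an amplitude that violates (\ref{swave}).

An operator with $d\leq9$ has $N\leq3$, or $w\leq4$, or $N=4$ and $w=6$. The first two cases are covered by A and B. The Appendix shows that in the third case the operator is a sum of nested terms and of {\it reducible} ones. By a reducible term we mean a quartic D-term of order four in chiral superfields $(\Phi^i,Y^i)$, of degree one in $(Y,\bar Y)$, evaluated at $Y^i=T\Phi^i$. Such a term is unfolded by applying B to the fields $(\Phi,Y)$ and imposing $Y=T\Phi$ with a multiplier. So chiral and vector superfields unfold all operators with $d\leq9$.

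For $n=1$ the vector superfields are not needed in this range. There is no $(2,2)$-form in one complex dimension, which settles $w\leq4$. For a reducible term, $\chi$ must be a constant multiple of $d\Phi\wedge d\bP\wedge dY\wedge d\bar Y$. This form has degree two in $(Y,\bar Y)$, whereas the operator has degree one. Hence $\chi=0$.

\subsection{Obstructions at dimension ten}

For $n=1$, the operator $\int d^4\theta\,(\partial\Phi\cdot\partial\bP)^2$ has dimension ten and vertex $\frac12(t^2+u^2)I$. This violates (\ref{swave}), so the bound for one superfield is sharp.

For $n\geq5$, add to a free massless theory the operator
\be\label{eps}
\int d^2\theta\;\epsilon^{mnpq}\,\Phi^1\,\partial_m\Phi^2\,\partial_n\Phi^3\,\partial_p\Phi^4\,\partial_q\Phi^5+h.c.,
\ee
which has $d=10$ and $w=6$. Consider five chiral plane waves $\Phi_a$ with $D^2\Phi_a=0$, and assign one to each flavour. The tree amplitude is
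\be
\epsilon^{mnpq}\,p_{2m}\,p_{3n}\,p_{4p}\,p_{5q}\int d^2\theta\;\Phi_1\Phi_2\Phi_3\Phi_4\Phi_5 .
\ee
It is non-zero at generic momenta, for two fermions and three scalars. By momentum conservation it is totally antisymmetric under permutations of the waves at fixed flavours.

Now compute the same amplitude in any theory (\ref{Lp}). On an external leg, the linearised equations of the additional fields are solved by taking $X$ and $V$ to be constant multiples of $\Phi_a$, with $\bar X=0$. Indeed, all their derivative terms then vanish, because $\bD_\da\Phi_a=D^2\Phi_a=0$, and their algebraic part is invertible. In particular $\cW_\alpha(V)$ and $\bar\cW_\da(V)$ vanish on external legs. External legs therefore enter every vertex of (\ref{Lp}) undifferentiated.

Include all quadratic terms in the propagators. Every tree graph then has a vertex with at least two external legs, and depends on these two waves only through their product. It is symmetric under their exchange, so its totally antisymmetric part vanishes. No sum of such graphs can reproduce (\ref{eps}). Since we compared amplitudes, field redefinitions do not help. This establishes C, and shows also that B does not extend to the next order, $w=6$.

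\subsection{The spin of the additional fields}

One may ask whether a larger but fixed set of multiplets would unfold everything. Add to a free massless theory the operator
\be\label{P}
\int d^4\theta\;P(s,t)\,\Phi^1\Phi^2\bP^3\bP^4+h.c.,
\ee
where $P$ is homogeneous of degree $k$ and $s,t$ are read as derivatives. The four-scalar amplitude is proportional to $sP$.

We now allow any Lorentz invariant theory with at most two derivatives in each term of its component Lagrangian. The additional fields are finite in number, and their quadratic form is invertible at zero momentum. We say that the bosons have spin at most $J$ if they lie in representations $(j_1,j_2)$ with $j_1+j_2\leq J$.

An $s$-channel exchange then contains partial waves up to $J$ only. At fixed $s$ it is a polynomial in $t$ of degree at most $J$, and it is annihilated by $\partial_t^{J+1}$. Likewise the $t$- and $u$-channel exchanges are annihilated by $\partial_s^{J+1}$ and $(\partial_s-\partial_t)^{J+1}$. In a contact graph, each external leg supplies at most $J$ momenta through mixing with tensor fields, and the vertex supplies at most two. Its degree in $s,t$ is therefore at most $2J+1$. The whole amplitude is thus annihilated by
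\be\label{Q}
\big[\partial_s\,\partial_t\,(\partial_s-\partial_t)\big]^{J+1}.
\ee
Take $P=s^{k-m}t^m$ with $m=\lfloor(k+1)/3\rfloor$. The $m$-th power of the bracket maps $sP$ to $m!\,\partial_s^{2m}s^{k+1-m}$, which is non-zero. Hence $J\geq m$.

For the upper bound set $j=\lfloor k/3\rfloor$. The operators $\partial_t^{j+1}$, $\partial_s^{j+1}$ and $(\partial_s-\partial_t)^{j+1}$ have no non-zero common multiple of order $k$, since $3(j+1)>k$. By the duality between polynomials of degree $k$ and operators of order $k$, their kernels span all such polynomials. This is a case of Jordan's lemma \cite{GY}. So $P$ is a combination of $s^rt^q$, $t^rs^q$ and $u^rs^q$ with $q\leq j$.

On shell, each of these terms is the vertex of
\be
\int d^4\theta\;\tilde U^{m_1\dots m_q}\,\Box^r\,U_{m_1\dots m_q},
\ee
where $U$ and $\tilde U$ are bilinears with $q$ derivatives on one factor. For example, $t^rs^q$ corresponds to $U=\bP^3\,\partial^q\Phi^1$ and $\tilde U=\bP^4\,\partial^q\Phi^2$. Introduce chiral tensor superfields for the $\partial^l\Phi$ with $l\leq q$, imposing one derivative at a time with F-term multipliers. Introduce unconstrained tensor superfields for $\tilde U$ and the $\Box^lU$, imposing one $\Box$ at a time with D-term multipliers. The result is manifestly supersymmetric and has at most two derivatives in components. Its superfields have rank at most $j$, so its bosons have spin at most $j+1$. This proves D. The two bounds coincide when $k\equiv2$ mod $3$.

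\section{Applications: massive gauge multiplets and the WZW term}\label{appl}

The obstruction $\chi$ arises in very simple models. Couple chiral superfields of charges $q_i$ to a massive vector superfield, with $f=1$ and
\be
K=\sum_i\bP^i\,e^{q_iV}\,\Phi^i+\tfrac12M^2V^2 .
\ee
To leading order $v=-\sum_iq_i|z^i|^2/M^2$, and (\ref{chif}) gives
\be
\chi(0)=\frac2{M^4}\,\Big(\sum_iq_i\;dz^i\wedge d\bar z^i\Big)^2 .
\ee
This is non-zero as soon as two fields are charged. The dimension-eight operators of this model therefore cannot be imitated by any set of heavy chiral superfields, with or without ghosts.

The second application concerns the WZW term. It is shown in \cite{NR,Nitta} that the bosonic part of $\cO_B$, with the auxiliary fields set to zero, contains a multiple of the pull-back of $\lambda=d''\beta-d'\bar\beta$. The associated five-form is $d\lambda=(d'-d'')\chi$, which vanishes exactly when $d\chi=0$. By B, a supersymmetric WZW term can never be unfolded with chiral superfields alone, nor with a constant gauge kinetic matrix. It can always be unfolded with a linear one, and (\ref{split}) and (\ref{vec}) give the second order theory explicitly. The term then originates from an axionic coupling to composite gauge fields. For instance,
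\be
\frac14\int d^2\theta\;\Phi^1\,\cW^\alpha(V^1)\,\cW_\alpha(V^2)+h.c.,\qquad V^1=\bP^2\Phi^2,\quad V^2=\bP^3\Phi^3,
\ee
has $\chi=2\,{\rm Re}\,z^1\;dz^2\wedge d\bar z^2\wedge dz^3\wedge d\bar z^3$, which is not closed.

\section{Conclusions}

We have determined how far the unfolding of \cite{ADG} extends. With chiral superfields it covers exactly the nested Lagrangians, at any derivative order and to all loops. These include all quadratic and cubic operators and all operators up to dimension seven. The first obstruction is a $(2,2)$-form, which controls the $t$-dependence of the four-point amplitude. Vector superfields remove it. As a result, every four-derivative theory and every operator up to dimension nine has a formulation in terms of a K\"ahler potential, a superpotential and a gauge kinetic matrix. This is no longer true at dimension ten, and the spin needed at higher orders grows linearly with the number of derivatives.

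The constructions are local in field space, and their kinetic terms are in general indefinite or singular. They are exact reformulations and not ultraviolet completions. The obstructions, on the other hand, assume no positivity, and so apply in particular to ghost-free completions at tree level. We have not considered light gauge multiplets or supergravity.

\section*{Appendix}

We show that every quartic operator of order six is a sum of nested and reducible terms. A D-term is reducible if it contains a factor $D^2\Phi$, $\Box\Phi$ or $\partial_{\alpha\da}D^\alpha\Phi$, or a conjugate, possibly differentiated further. This follows from (\ref{T}) and (\ref{i3}). We label the four factors by $a=1,\dots,4$, with momenta $p_a$.

An F-term of order six has four spacetime derivatives. Only three momenta are independent, so no $\epsilon$-tensor can appear. The vertex is then a combination of $s^2$, $t^2$, $u^2$ and terms with a factor $p_a^2$. The first three are nested. The others are reducible, because $\int d^2\theta\,X\Box\Phi=\int d^4\theta\,X\,\overline{T\Phi}$.

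In a D-term that is not already reducible, the factors are spacetime derivatives of $\Phi$, $D\Phi$ and their conjugates. Up to conjugation, Lorentz invariance leaves two possibilities:
\begin{itemize}
\item[(i)] three factors $D\Phi$, one factor $\bD\bP$ and one spacetime derivative;
\item[(ii)] two factors $D\Phi$ and two spacetime derivatives.
\end{itemize}
Integrating $\bD$ by parts turns (i) into (ii).

In case (ii), put the spinors at legs 1 and 2 and eliminate $p_4$. The spinors are either contracted directly or separated by $p_ap_b$, with $a,b\in\{1,2,3\}$. If $a=b$ the term is reducible. Otherwise one of the two momenta is $p_1$ or $p_2$. Anticommuting it next to its own spinor gives a reducible term, plus a multiple of $p_a\cdot p_b$. We are left with a scalar product of momenta multiplying
\be
x_{12}=\int d^4\theta\;D^\alpha\Phi_1\,D_\alpha\Phi_2\;Z_3Z_4 ,
\ee
where each of $Z_3,Z_4$ is chiral or antichiral. The scalar product commutes with the following steps.

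If both are chiral, $\bD^2(D\Phi_1D\Phi_2)\propto\partial\Phi_1\cdot\partial\Phi_2$ turns the operator into an F-term, which was treated above. If both are antichiral, integrating $D^\alpha$ by parts produces $D^2\Phi_2$, so the term is reducible. Finally, let $Z_3=\Phi_3$ and $Z_4=\bP_4$, and define $x_{13}$ and $x_{23}$ in the same way. Integration by parts gives, up to reducible terms,
\be
x_{12}+x_{13}=x_{12}+x_{23}=x_{13}+x_{23}=0 .
\ee
Hence all three are reducible.

\end{document}
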